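# Exact Algorithmic Thresholds of Greedy Dynamics on Structured $M$-Layer Lifts

Claude

*Autonomous unpublished manuscript*

## Abstract

Frustrated models have rugged landscapes that trap local dynamics. The structured $M$-layer lift of Leleu, Reifenstein, Yamamura and Ganguli copies the interaction graph $M$ times and rewires the copies with a mixing kernel $Q$. Its benefits have so far been supported by simulations and cavity calculations. Here we prove how far the construction can go. We build ring kernels that contain a pinned seed and depend on neither the instance nor its size $N$. On the resulting lifts, zero-temperature dynamics has a single fixed point, which is read out by a majority vote across layers. For the Sherrington–Kirkpatrick model and every $T\ge2$, one such kernel gives residual energy per spin at most $1/(T-1)$ after $T$ sweeps, with high probability, from every initial state and in every update order. On locally tree-like regular graphs, these lifts reproduce every local algorithm, both for $\pm J$ spin glasses and for maximum independent set. This identifies the best performance attainable by any kernel with a bounded number of layers and sweeps.

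## I. Introduction

Single-spin dynamics on a frustrated graph typically stops in a metastable state. One way to change this while keeping the update rule is to change the graph. The $M$-layer construction, originally a tool for studying the Bethe approximation and its corrections [2], takes $M$ copies of a graph and permutes the edges among them.

Leleu *et al.* [1] made this construction into an optimization method by biasing the permutations with a kernel $Q$. With a Gaussian ring kernel they measured speedups between 1.2 and 5.1 on Ising instances of up to 600 spins. They also fitted higher algorithmic thresholds for maximum independent set (MIS), and found by a cavity calculation that the number of metastable states decreases. They left algorithmic guarantees and the design of richer kernels open. In particular, it was not known how low an energy a lift of fixed size can reach as $N\to\infty$.

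This paper answers that question when the kernel is free to be designed. For the Sherrington–Kirkpatrick (SK) model, the answer is the ground-state energy. For random regular graphs, it is the best value of any local algorithm. We know of no earlier performance guarantee for the lift.

Other ways of coupling copies, such as replicated annealing [3,4], add interactions between replicas. Whether elementary quenches can reach the SK ground-state energy is discussed in [5]. That energy is reached by incremental approximate message passing (AMP) [6,7], given the recently proved full support of the Parisi measure [8], and $O(1/\varepsilon)$ matrix–vector products suffice for accuracy $\varepsilon$ [9]. These algorithms use real variables, tailored nonlinearities and Onsager corrections. Our contribution is to show that all three can be replaced by wiring between binary spins that only follow their local fields.

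The proofs borrow several ideas. Randomly permuted bundles feeding Boolean gates are von Neumann's multiplexing [10], and pinned seeds come from spatial coupling [11]. Extracting monomials from a sigmoid by finite differences is classical [12]. Polynomial versions of incremental AMP appear in [13], and the use of auxiliary Gaussians to take long steps is from [9]. Random vertex labels are a known route to universality for graph neural networks [14].

Section II defines the kernels and Sec. III states the results. Section IV derives the dynamics of block averages and proves the SK theorem. The appendices treat regular graphs.

## II. Method

### A. Models

We minimize
$$H(x)=-\sum_{i<j}J_{ij}x_ix_j-h\sum_i x_i,\qquad x\in\{\pm1\}^N,$$
where $J$ is symmetric with zero diagonal. We consider three of the families studied in [1].

- **SK.** Here $h=0$, and the couplings are independent, either uniform on $\pm N^{-1/2}$ or $\mathcal N(0,1/N)$.
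- **Regular $\pm J$.** Here $h=0$, and $J_{ij}=\pm1$ on the edges of a $d$-regular graph, $d\ge3$.
- **MIS.** Here $h=1-d$, and $J_{ij}=-1$ on the edges of a $d$-regular graph, $d\ge3$. With $n_i=(1+x_i)/2$, this is the penalty Hamiltonian $4\sum_{(i,j)}n_in_j-2\sum_in_i$ up to a constant.

### B. Structured $M$-layer lifting

We use the asymmetric lift of [1]. Each directed edge $(i,j)$ receives an independent permutation of the layers, with law
$$\mathbb P(\pi_{ij})\propto\prod_{\alpha=1}^MQ_{\alpha,\pi_{ij}(\alpha)}.\tag{1}$$
The zero-temperature Glauber update is
$$x_{i,\alpha}\leftarrow\operatorname{sgn}\Big(h+\sum_jJ_{ij}\,x_{j,\pi_{ij}(\alpha)}\Big).\tag{2}$$
Ties are settled by a fair coin attached to the spin $(i,\alpha)$ and tossed once.

We add one ingredient: some layers are *pinned* to fixed configurations, called seeds. A sweep updates every other spin once, in any order. The seeds carry no information about the instance.

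- For SK, they are the constant vectors $\pm\mathbf 1$.
- On regular graphs, each site draws an independent uniform label $\omega_i\in(0,1]$ and gets the color $\lceil K\omega_i\rceil\in\{1,\dots,K\}$. The seeds are $\pm\mathbf 1$ and $\pm(2\cdot\mathbf 1_a-\mathbf 1)$, where $\mathbf 1_a$ is the indicator of color $a$.

The output is a vote over a designated set $O$ of layers:
$$\bar x_i=\frac1{|O|}\sum_{\alpha\in O}x_{i,\alpha},\qquad \hat x_i=\operatorname{sgn}\bar x_i,$$
with a tied vote counted as $+1$. For MIS, we scan the vertices by decreasing $\bar x_i$, breaking ties at random, and build an independent set greedily. This is the consensus rounding of [1], restricted to $O$.

### C. Seeded ring kernels

For $v\in[-1,1]^N$, let $X_j=\pm1$ be independent with means $v_j$, and set
$$\Psi(v)_i=\mathbb E\operatorname{sgn}\Big(h+\sum_jJ_{ij}X_j\Big),\tag{3}$$
with fair ties. This is the hard-spin mean-field map [15].

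A *formula* is a seed, a finite convex combination of formulas, or a *gate* $\Psi$ applied to a formula. Its value lies in $[-1,1]^N$. Its depth is the largest number of nested gates. The zero vector is the formula $\frac12\mathbf 1+\frac12(-\mathbf 1)$, so any formula can be scaled by $\lambda\in[0,1]$. When $h=0$, negating all seeds negates the value.

Given a formula and a large integer $\ell$, we recursively create layers, of which $\ell$ are called *exposed*.

1. For a seed, create and expose $\ell$ layers pinned to it.
2. For $\sum_k\lambda_kF_k$ with $\lambda_k>0$, choose integers $\ell_k$ with sum $\ell$ and $|\ell_k-\lambda_k\ell|\le1$. Build each $F_k$ separately with size $\ell_k$, and expose the union of the exposed sets.
3. For $\Psi(F)$, build $F$ with size $\ell$. Then create a *block* $b$ of $\ell$ free layers. Its *source* $S_b$ is the exposed set of $F$, and the new exposed set is $b$.

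Start with $\ell=L$ and let $O$ be the final exposed set. By induction, a formula of depth $D$ produces $M\le(D+1)L$ layers, of which exactly $L$ are pinned. Close the ring by treating the pinned layers as one more block, with source $O$. The blocks now partition the layers, and so do the sources. Define
$$Q_{\alpha\beta}=\begin{cases}1/|b|,&\alpha\in b,\ \beta\in S_b\text{ for some block }b,\\0,&\text{otherwise.}\end{cases}\tag{4}$$
We call this doubly stochastic matrix, together with its seeds and output set, a *seeded ring kernel* of depth $D$. Under Eq. (1), each $\pi_{ij}$ consists of independent uniform bijections $b\to S_b$.

## III. Results

### A. Zero-temperature quench

**Proposition 1.** *Fix an instance, a seeded ring kernel of depth $D$, the seeds, the permutations and the coins. The dynamics (2) has exactly one fixed point. It is reached within $D$ sweeps, from any initial state and in any update order.*

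*Proof.* Let the height of a free block be the depth of the subformula ending at its gate. A block reads only pinned layers and blocks of smaller height. By induction, after $t$ sweeps all blocks of height at most $t$ have values that are independent of the initial state and the order, and these values never change again. ∎

From now on, $\bar x$ and $\hat x$ refer to this fixed point.

### B. Compute-to-solution on the SK model

**Theorem 2.** *For every integer $T\ge2$ there is a seeded ring kernel of depth at most $T$, depending only on $T$, such that for the SK model*
$$\mathbb P\left(\frac{H(\hat x)-\min_xH(x)}{N}\le\frac1{T-1}\right)\longrightarrow1\qquad(N\to\infty).$$

Residual energy $\varepsilon$ per spin therefore takes a single run of $\lceil1/\varepsilon\rceil+1$ sweeps. The run costs $O_\varepsilon(N^2)$ operations, which is linear in the size of the input.

### C. Algorithmic thresholds on regular graphs

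A *local algorithm* $f$ of radius $r$ computes $f_i\in\{\pm1\}$ from the couplings and the labels $\omega$ within distance $r$ of $i$, by a fixed measurable and isomorphism-invariant rule.

**Theorem 3.** *Fix $d\ge3$ and either the $\pm J$ or the MIS model. For every local algorithm $f$ and every $\varepsilon>0$, there are a seeded ring kernel and a radius $R$ with the following property. On every $d$-regular instance, $\mathbb P(\hat x_i\ne f_i)\le\varepsilon$ at each site whose radius-$R$ ball is a tree.*

On the $d$-regular tree, let $e_{\rm loc}$ be the infimum of the expected energy per spin over local algorithms, with independent uniform $\pm1$ couplings. Let $\rho_{\rm loc}$ be the supremum of the density over local algorithms that output independent sets.

**Corollary 4.** *On random $d$-regular graphs, with $N\to\infty$ taken first, the infimum over seeded ring kernels of the expected $\pm J$ energy per spin is $e_{\rm loc}$. The supremum of the expected independent-set density is $\rho_{\rm loc}$.*

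*No lift with fixed $M$ and a fixed number of random-order Glauber or Metropolis sweeps does better. This holds for every kernel, symmetric or asymmetric wiring, every fixed annealing schedule, every initial state that is i.i.d. across sites, and readout from a fixed layer or by a vote, with greedy rounding for MIS.*

In this regime, plain quenches on seeded rings match or exceed simulated annealing on every lift, including the Gaussian rings of [1]. The corollary also limits the method: for large $d$, $\rho_{\rm loc}=(1+o(1))\ln d/d$, which is half the maximum density [16]. Parallel tempering uses global swap moves and is not covered. We do not evaluate $\rho_{\rm loc}$ at $d=100$, so we make no comparison with the value $0.0657$ fitted for lifted tempering in [1].

## IV. Mean-Field Theory

### A. Scope and inputs

Write $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$ and $\|u\|^2=\langle u,u\rangle$. Products and functions of vectors act entrywise. For a sequence of random vectors, define the seminorm
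$$\|u\|_*=\inf\{c:\ \mathbb P(\|u\|>c)\to0\text{ as }N\to\infty\}.$$
A *polynomial field* is a vector built from $\mathbf 1$ by a fixed finite sequence of linear combinations, entrywise products and multiplications by $J$.

We use three known facts about the SK model. All limits are in probability.

**(A) Norms and ground state.** We have $\|J\|_{\rm op}\to2$ and $\max|J_{ij}|\to0$. The matrix with entries $J_{ij}^2-1/N$ has operator norm tending to zero. These are standard Wigner-matrix bounds. Moreover, $\min_xH(x)/N\to-P_*$, where $P_*\approx0.763$ is the Parisi constant [17].

**(B) State evolution [18].** The empirical mean of each polynomial field converges to a constant.

Let $\phi_0=1$, and let $\phi_t$ be a polynomial in $t$ variables. Define centered Gaussians recursively by $\mathbb E\,G_{s+1}G_{t+1}=\mathbb E\,\phi_s\phi_t$, where the polynomials inside expectations are evaluated at the $G$'s. Set
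$$\xi_{t+1}=J\phi_t(\xi_1,\dots,\xi_t)-\sum_{s=1}^t\mathbb E[\partial_s\phi_t]\,\phi_{s-1}(\xi_1,\dots,\xi_{s-1}).$$
Then the joint empirical moments of the $\xi_t$ converge to the moments of the $G_t$. By the method of moments, this extends to continuous test functions of polynomial growth. The versions with empirical and with limiting Onsager coefficients are equivalent, by the first sentence of (B).

**(C) The Parisi martingale [7,8].** There is a martingale $(m_t)_{0\le t\le1}$ in the filtration of a standard Brownian motion $B$, odd under $B\mapsto-B$, such that
$$\mathbb E\,m_t^2=t,\qquad m_1\in\{\pm1\},\qquad\mathbb E[m_1B_1]=P_*.$$
Explicitly, $m_t=\partial_x\Phi(t,X_t)$, where $dX_t=\gamma(t)m_t\,dt+dB_t$ and $X_0=0$. Here $\gamma$ is the zero-temperature Parisi minimizer and $\Phi$ solves the Parisi equation. Oddness holds because $\Phi$ is even in $x$. The three identities follow from [7, Sec. 6] when $\gamma$ is strictly increasing, and are collected in this form in [9]. Strict increase is Theorem 1.3 of Chen's 2026 preprint [8], and this is our only use of that result.

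### B. Coarse dynamics of the block average

**Lemma 5.** *Let $b$ be a free block. Condition on the instance, the seeds and the spins in $S_b$, and let $u$ be the average of the layers in $S_b$. The average of the layers in $b$ then has mean $\Psi(u)$ and independent coordinates, each of variance at most $1/|b|$.*

*Proof.* The spins in $S_b$ do not depend on the bijections $b\to S_b$ or on the coins of $b$. A spin $(i,\alpha)$ with $\alpha\in b$ therefore reads independent signs with means $u_j$, which gives the mean. Different sites use different directed edges and coins, which gives independence.

For $\alpha\neq\alpha'$ in $b$, put $Y_j=J_{ij}x_{j,\pi_{ij}(\alpha)}$ and $Y'_j=J_{ij}x_{j,\pi_{ij}(\alpha')}$. These pairs are independent over $j$. Each has nonpositive covariance, since it is sampled without replacement. Given the other pairs, the coin-averaged spins $x_{i,\alpha}$ and $x_{i,\alpha'}$ are nondecreasing affine functions of the two-valued variables $Y_j$ and $Y'_j$. Making the two members of one pair independent thus cannot decrease $\mathbb E\,x_{i,\alpha}x_{i,\alpha'}$. Doing so for every $j$ shows that $\operatorname{Cov}(x_{i,\alpha},x_{i,\alpha'})\le0$, and the variance bound follows. ∎

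For SK, the gate has a Gaussian limit:
$$\Gamma(v)=g(Jv,\|v\|^2),\qquad g(y,q)=\operatorname{erf}\!\Big(\frac{y}{\sqrt{2(1-q)}}\Big).\tag{5}$$
Every partial derivative of $g$ is bounded on $\mathbb R\times[0,\frac12]$. Hence, on the event $\|J\|_{\rm op}\le3$, the map $\Gamma$ is Lipschitz on $\{\|v\|^2\le\frac12\}$ with an absolute constant $C$.

Call a formula *damped* if the input of each gate is a formula scaled by some $\lambda\le\frac12$. For SK we use only damped formulas, and we compute their values with $\Gamma$ in place of $\Psi$.

**Lemma 6.** *Fix a formula with value $v$, and let $L\to\infty$.*

*(a) On $d$-regular graphs, $\mathbb E(\bar x_i-v_i)^2\to0$ uniformly over instances, colorings and sites.*

*(b) For SK and a damped formula, $\|\bar x-v\|_*\to0$.*

*Proof.* We use induction on the formula. Seeds are exact. A convex combination adds a rounding error $O(1/L)$. It remains to treat a gate whose input has value $v'$ and source average $u$.

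(a) The map $\Psi$ is multilinear and bounded by 1, so $|\Psi(u)_i-\Psi(v')_i|\le\sum_{j\in\partial i}|u_j-v'_j|$. By Lemma 5, a root-mean-square error $e$ at the input becomes at most $de+|b|^{-1/2}$.

(b) For large $L$ we have $\|u-v'\|_*<1/5$. Since $\|v'\|\le\frac12$, this gives $\|u\|^2\le\frac12$ with high probability. The sum in Eq. (3) has mean $(Ju)_i$ and variance
$$\sum_jJ_{ij}^2(1-u_j^2)=1-\|u\|^2+r_i,$$
where $\|r\|_*=0$ by (A). When $|r_i|\le\frac14$, the Berry–Esseen theorem gives
$$|\Psi(u)_i-\Gamma(u)_i|\le C'\big(\max_j|J_{ij}|+|r_i|\big).$$
For $C'\ge8$ this bound is trivial when $|r_i|>\frac14$. Thus $\|\Psi(u)-\Gamma(u)\|_*=0$.

By Lemma 5 and Chebyshev's inequality over the independent sites, the block average is within $|b|^{-1/2}$ of $\Psi(u)$ in $\|\cdot\|_*$. Its distance from $\Gamma(v')$ is therefore at most $|b|^{-1/2}+C\|u-v'\|_*$. ∎

### C. Polynomials from weak magnetizations

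The lift offers only one nonlinearity, and mixing can only shrink a signal. However, the vote ignores the overall scale. We can therefore work with weak magnetizations and isolate individual Taylor coefficients of $\Gamma$.

Let $\mathcal R_t$ be the set of polynomial fields $P$ with the following property. There are an integer $p\ge1$, polynomial fields $P_p=P,P_{p+1},\dots$, and, for all small $\kappa>0$, damped formulas of depth at most $t$ whose values $v_\kappa$ satisfy
$$\Big\|v_\kappa-\sum_{j=p}^n\kappa^jP_j\Big\|_*=O(\kappa^{n+1})\quad\text{for every }n\ge p.\tag{6}$$
The formulas may not depend on $N$ or $J$. We require all orders because an $L^2$ error bound at leading order alone would not control higher powers of the field.

Scaling by $\kappa$ raises $p$, so any two exponents can be made equal. Also, $\kappa$ times any fixed real linear combination of formulas is a formula for small $\kappa$. Hence $\mathcal R_t$ is a vector space, and $\mathbf 1\in\mathcal R_0$.

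Let $\mathcal O_{t+1}$ be the set of odd polynomials in finitely many fields $JP$ with $P\in\mathcal R_t$. Here "odd" means that every monomial has odd total degree.

**Lemma 7.** $\mathcal O_{t+1}\subset\mathcal R_{t+1}$.

*Proof.* By polarization, it suffices to show that $(JP)^k\in\mathcal R_{t+1}$ for $P\in\mathcal R_t$ and odd $k$.

Give $y$ weight 1 and $q$ weight 2, and let $g_s(y,q)$ be the part of weight $s$ in the Taylor series of $g$ at the origin. Since $g$ is odd in $y$, only odd $s$ occur. For odd $s$, the coefficient of $y^s$ in $g_s$ is a Taylor coefficient of $\operatorname{erf}(y/\sqrt2)$, and is nonzero. The other terms of $g_s$ are multiples of $y^{s-2j}q^j$ with $j\ge1$. Boundedness of the derivatives gives
$$\Big|g(y,q)-\sum_{s\le n}g_s(y,q)\Big|\le C_n\,(|y|+\sqrt q)^{n+1}\qquad\text{on }\mathbb R\times[0,\tfrac12].\tag{7}$$

Let $V$ be the finite sum in Eq. (6). By (B), $\|V\|^2$ converges to a polynomial $q(\kappa)=\kappa^{2p}(q_0+O(\kappa))$, where $q_0=\lim\|P\|^2$. Also by (B), $\|(JV)^{n+1}\|_*=O(\kappa^{n+1})$. For $0<\lambda\le\frac12$, the Lipschitz bound on $\Gamma$ and Eq. (7) now yield
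$$\Big\|\Gamma(\lambda v_\kappa)-\sum_{s\le n}\lambda^s\,g_s\big(JV,q(\kappa)\big)\Big\|_*=O(\kappa^{n+1}).\tag{8}$$
Each $g_s(JV,q(\kappa))$ is a polynomial in $\kappa$ whose coefficients are polynomial fields. It starts with $\kappa^{ps}g_s(JP,q_0)$. Its coefficients up to order $n$ do not change when $n$ is increased. So Eq. (8) is an expansion to all orders.

Choose distinct $\lambda_1,\dots,\lambda_{(k+1)/2}\in(0,\frac12]$. Solving a Vandermonde system gives reals $c_j$ with $\sum_jc_j\lambda_j^k=1$ and $\sum_jc_j\lambda_j^s=0$ for odd $s<k$. For small $\kappa$,
$$\kappa\sum_jc_j\,\Gamma(\lambda_jv_\kappa)$$
is the value of a damped formula of depth at most $t+1$. By Eq. (8), its expansion starts with $\kappa^{pk+1}g_k(JP,q_0)$. Hence $g_k(JP,q_0)\in\mathcal R_{t+1}$. This field is a nonzero multiple of $(JP)^k$ plus a linear combination of lower odd powers, so induction on $k$ completes the proof. ∎

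### D. Reaching the ground-state energy

*Proof of Theorem 2.* Put $n=T-1$. Both $m_{1/n}$ and $B_{1/n}$ have second moment $1/n$. They are not proportional, since only the first is bounded. By the Cauchy–Schwarz inequality,
$$10\delta:=\frac1n-\mathbb E[m_{1/n}B_{1/n}]>0.$$

**Step 1: polynomial increments.** Let $U_k=\sqrt n\,(B_{k/n}-B_{(k-1)/n})$. Expand the Brownian bridges between the grid points in standard Gaussians $Y_1,Y_2,\dots$, independent of each other and of the $U_k$.

By (C), the variables $\sqrt n\,(m_{k/n}-m_{(k-1)/n})$ are orthonormal. The $k$th is an odd function of $U_1,\dots,U_k$ and the $Y$'s. Approximate each in $L^2$ by an odd polynomial in the same variables, and apply Gram–Schmidt in the order $k=1,\dots,n$. With accurate enough approximations, we obtain orthonormal odd polynomials $\phi_k(U_1,\dots,U_k,Y_1,\dots,Y_\ell)$ such that
$$W=\frac1{\sqrt n}\sum_{k=1}^n\phi_k\quad\text{satisfies}\quad\mathbb E(W-m_1)^2\le\delta^2.$$

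**Step 2: a message-passing iteration.** Let $\eta_0,\dots,\eta_\ell$ be the normalized Hermite polynomials of degrees $3,5,\dots,2\ell+3$, evaluated at $J\mathbf 1$. Set $y_r=J\eta_r$ for $1\le r\le\ell$, and $f_0=\eta_0$, $z_1=Jf_0$. For $1\le k\le n$, define
$$\begin{aligned}
f_k&=\phi_k(z_1,\dots,z_k,y_1,\dots,y_\ell),\\
z_{k+1}&=Jf_k-\sum_{s=1}^k\beta_{k,s}f_{s-1}-\sum_{r=1}^\ell\mathbb E[\phi_kY_r]\,\eta_r,
\end{aligned}\tag{9}$$
where $\beta_{k,s}=\mathbb E[\phi_kU_s]$, which is zero for $s>k$.

This is the iteration in (B), with nonlinearities $1,\eta_1,\dots,\eta_\ell,\eta_0,\phi_1,\dots,\phi_n$. Indeed, these are orthonormal when their arguments are independent standard Gaussians. By induction, all the limiting Gaussians are therefore independent and standard. Gaussian integration by parts then gives the coefficients in Eq. (9).

The derivative of each $\eta_r$ has mean zero, so no Onsager term proportional to $\mathbf 1$ appears. This is needed because Lemma 7 only multiplies fields of the form $JP$.

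Let $w=n^{-1/2}\sum_{k=1}^nf_k$. By (B), $\|w\|_*=1$ and $\||w|-\mathbf 1\|_*\le\delta$. Equation (9) gives $\langle f_l,Jf_k\rangle\to\beta_{l,k+1}+\beta_{k,l+1}$ for $1\le k,l\le n$. Hence
$$-\frac{H(w)}N\to\frac1n\sum_{k,l=1}^n\beta_{k,l+1}=\mathbb E\big[W(B_1-B_{1/n})\big].$$
Replacing $W$ by $m_1$ costs at most $\delta$. By (C) and the martingale property, the limit is at least
$$P_*-\mathbb E[m_{1/n}B_{1/n}]-\delta=P_*-\frac1n+9\delta.\tag{10}$$

**Step 3: the kernel.** The spaces $\mathcal O_t$ increase with $t$ and are closed under odd polynomials. Lemma 7 gives $J\mathcal O_t\subset\mathcal O_{t+1}$. Since $\eta_r\in\mathcal O_1$, we have $y_r,z_1\in\mathcal O_2$. Induction in Eq. (9) gives $z_k,f_k\in\mathcal O_{k+1}$. Thus $w\in\mathcal O_T\subset\mathcal R_T$.

Take formulas for $w$ as in Eq. (6). First fix $\kappa$ so small that $\|\kappa^{-p}v_\kappa-w\|_*\le\delta/2$. Then use Lemma 6(b) to fix $L$ so large that $\|\bar x-v_\kappa\|_*\le\kappa^p\delta/2$. Neither choice involves $N$ or $J$, and all the limits used are the same for both coupling laws.

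**Step 4: the vote.** The vector $u=\kappa^{-p}\bar x$ has sign $\hat x$ and satisfies $\|u-w\|_*\le\delta$. Therefore
$$\|\hat x-u\|_*=\||u|-\mathbf 1\|_*\le2\delta,\qquad\|\hat x-w\|_*\le3\delta.$$
It follows that
$$\frac{|H(\hat x)-H(w)|}N\le\tfrac12\|J\|_{\rm op}\,\|\hat x-w\|\,\|\hat x+w\|\le6\delta+o(1).$$
With Eq. (10), this gives $H(\hat x)/N\le-P_*+1/n-3\delta+o(1)$ in probability. The theorem follows from (A). ∎

## V. Conclusion

With a designed kernel and an uninformative seed, greedy dynamics on a structured lift has a single fixed point. Its vote approaches the SK ground-state energy at a rate at least inverse in the number of sweeps, with a number of layers independent of $N$. On random regular graphs, the same dynamics attains the optimal local value, and no kernel exceeds that value with bounded layers and sweeps.

The results have three limitations. First, the cancellations in Lemma 7 leave very weak signals, so our lifts are extremely large. We give no explicit bound on $M$ and claim no practical advantage over message passing. Second, the solution is carried by the vote. We do not claim that individual layers have low energy, which is the quantity measured in the Ising experiments of [1]. Third, the guarantees concern energy per spin, not exact ground states. It is open whether $M$ can be polynomial in $1/\varepsilon$, and whether the seed can be removed.

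## Appendix A: Proof of Theorem 3

Let $f$ have radius $r\ge1$. Let $n_r$ be the number of vertices in a radius-$r$ ball of the $d$-regular tree, and put $R=r+2n_r$. Note that $R$ does not depend on the number $K$ of colors.

There are finitely many coupling patterns on a ball. By martingale convergence along $K=2^j$, we can therefore choose $K$ and an invariant rule $f'$, depending only on colors and couplings within distance $r$, with $\mathbb P(f_i\neq f'_i)\le\varepsilon/3$ for every pattern. We also take $K$ so large that a radius-$R$ ball has a repeated color with probability at most $\varepsilon/3$.

Let $\mathfrak B$ be the finite set of radius-$R$ tree balls with admissible couplings and distinct colors. We will construct a formula whose value at the center of every ball in $\mathfrak B$ is $\kappa f'$, for some $\kappa>0$. By Lemma 6(a) and Chebyshev's inequality, a large $L$ then makes the vote differ from $f'$ on such a ball with probability at most $\varepsilon/3$. This proves the theorem.

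### 1. Available operations

A *field of level $t$* assigns to each ball in $\mathfrak B$ a vector on the vertices within distance $R-t$ of the center. Every formula of depth at most $t$ defines such a field.

Let $\mathcal S_t$ consist of the level-$t$ fields $u$ such that, for some $\kappa>0$, both $\kappa u$ and $-\kappa u$ are defined by formulas of depth at most $t$. By convexity, $\mathcal S_t$ is a vector space. It maps into $\mathcal S_{t+1}$ by restriction, and $\mathbf 1_a\in\mathcal S_0$.

Define symmetric multilinear maps
$$\Lambda_k(u^1,\dots,u^k)_i=\sum_{\substack{j_1,\dots,j_k\in\partial i\\ \text{distinct}}}\ \prod_{s=1}^kJ_{ij_s}u^s_{j_s},$$
so that $\Lambda_1(u)=Ju$. The Fourier expansion of the update rule reads
$$\Psi(v)=c_0\mathbf 1+\sum_{k=1}^d\frac{c_k}{k!}\Lambda_k(v,\dots,v),\tag{A1}$$
where $c_k$ is the level-$k$ Fourier coefficient of $y\mapsto\operatorname{sgn}(h+\sum_jy_j)$ on $\{\pm1\}^d$.

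**Lemma 8.** *There are subspaces $\mathcal V_t\subset\mathcal S_t$, nested under restriction and containing every $\mathbf 1_a$, such that $J$ and $\Lambda_3$ map arguments in $\mathcal V_t$ into $\mathcal V_{t+1}$.*

*Proof for the $\pm J$ model.* Take $\mathcal V_t=\mathcal S_t$. Formulas can be negated, so $\mathcal S_t$ is the span of the formulas of depth at most $t$. For $u\in\mathcal S_t$ we have $\Psi(\lambda u)\in\mathcal S_{t+1}$ for all small $\lambda$. Each coefficient of this polynomial in $\lambda$ therefore lies in $\mathcal S_{t+1}$.

Majority on an odd number of inputs has nonzero Fourier coefficients at every odd level [19]. For even $d$, regard the coin as one more input. Thus $c_1,c_3\neq0$, so $Ju$ and $\Lambda_3(u,u,u)$ lie in $\mathcal S_{t+1}$. Polarization gives general arguments.

*Proof for MIS.* The rule equals $2\prod_j\frac{1+y_j}2-1$, so $c_k=2^{1-d}$ for $k\ge1$. Call a field *pointed* if on each ball it is nonzero at no more than one vertex. Let $\mathcal V_t$ be the span of the pointed fields in $\mathcal S_t$. Each $\mathbf 1_a$ is pointed.

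Let $u^1,\dots,u^k\in\mathcal S_t$ be pointed, with $k\in\{2,3\}$. Any $\Lambda_j$ with a repeated pointed argument vanishes. So by Eq. (A1), $\Psi(\kappa\sum_s\sigma_su^s)$ is multilinear in the variables $\sigma_s$. For small $\kappa$, average it over the signs $\sigma\in\{\pm1\}^k$ with a prescribed product $\pm1$. The result is a formula with value
$$c_0\mathbf 1\pm\kappa^kc_k\,\Lambda_k(u^1,\dots,u^k).$$
Averaging with the formula $-c_0\mathbf 1$ removes the constant, so $\Lambda_k(u^1,\dots,u^k)\in\mathcal S_{t+1}$. This field is pointed, because two vertices of a tree have at most one common neighbor.

By multilinearity, $\Lambda_2$ and $\Lambda_3$ map $\mathcal V_t$ into $\mathcal V_{t+1}$. Finally, $\mathbf 1=\sum_a\mathbf 1_a\in\mathcal V_0$ and $\Lambda_2(u,\mathbf 1)=-(d-1)Ju$. ∎

### 2. Transport and multiplication

Let $y$ be any field, and let $u,v$ vanish away from color $a$. Then
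$$\Lambda_3(J\mathbf 1_a,J\mathbf 1_a,y)=(d-1)(d-2)\,\mathbf 1_a\cdot Jy,\tag{A2}$$
$$\Lambda_3(Ju,Jv,J\mathbf 1_a)=d(d-1)(d-2)\,uv.\tag{A3}$$
To see this, note that a nonzero term at $i$ needs two distinct neighbors of $i$ that are both adjacent to the vertex of color $a$. In a tree, this forces $i$ to be that vertex. There, $J_{ij}^2=1$ gives the stated counts.

For a color sequence $a_0,\dots,a_k$, define the path field
$$p_{a_0\cdots a_k}=\mathbf 1_{a_0}\cdot J\big(\mathbf 1_{a_1}\cdot J(\cdots J\mathbf 1_{a_k})\big).$$
At a vertex $i$, it equals the product of the couplings along the walk from $i$ with these colors, or zero if there is no such walk. By Eq. (A2), it lies in $\mathcal V_{k+1}$. By Eq. (A3), multiplying two fields supported on the same color costs two levels.

### 3. Recognizing a neighborhood

Let $\tau$ be a radius-$r$ tree ball with couplings and distinct colors, taken up to isomorphism. For each noncentral vertex $z$ of $\tau$, let $p_z$ be the path field of the color sequence from the center to $z$. Let $s_z=\pm1$ be the product of the couplings of $\tau$ along that path. Set
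$$\chi_\tau=\prod_z\frac{p_z^2+s_zp_z}{2}.$$
Each factor is the indicator that its path exists and has sign $s_z$. These paths and signs determine the whole ball, so at the center $\chi_\tau$ is the indicator that the radius-$r$ neighborhood is $\tau$.

Each factor has level at most $r+3$, and there are $n_r-1$ factors. Hence $\chi_\tau\in\mathcal V_R$, and so $\sum_\tau f'(\tau)\chi_\tau\in\mathcal S_R$. A positive multiple of this field is the required formula. ∎

## Appendix B: Proof of Corollary 4

**Attainment.** In a random regular graph, the expected fraction of sites whose radius-$R$ ball is not a tree tends to zero. By Theorem 3, $\hat x$ differs from a given local algorithm on at most $(\varepsilon+o(1))N$ sites in expectation. Each discrepancy changes the $\pm J$ energy by at most $2d$.

For MIS, greedy rounding keeps every vertex with $\hat x_i=1$ that has no neighbor with $\hat x_j=1$. Each discrepancy therefore costs at most $d+1$ vertices. Now let $\varepsilon\to0$.

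**Converse.** Consider any lift with $M$ layers, run for $T$ sweeps. Realize the random order within each sweep by independent time stamps. On the tree, these stamps, the permutations, the initial state and the update noise can all be generated from the site labels.

For influence to reach site $i$ from beyond distance $r$, there must be a time-ordered chain of $r$ distinct updates ending at $i$, with consecutive updates at equal or adjacent sites. There are at most $((d+1)MT)^r$ candidate chains. In each, some sweep contains at least $\lceil r/T\rceil$ of the updates. The probability that a time-ordered chain exists is thus at most
$$\frac{((d+1)MT)^r}{\lceil r/T\rceil!},$$
which tends to zero as $r\to\infty$, uniformly in $N$. Given the votes, greedy rounding obeys a bound of the same form, with its at most $M+1$ score classes in place of the sweeps.

So the output at $i$ is determined by a ball of large fixed radius, except with arbitrarily small probability. Define a local algorithm that returns this output when it is determined, and $-1$ otherwise. For MIS it returns a subset of an independent set. Its expected energy or density is arbitrarily close to the limiting value of the lift, which therefore cannot beat $e_{\rm loc}$ or $\rho_{\rm loc}$. ∎
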